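# THE PSEUDO-MARGINAL APPROACH IS OPTIMAL FOR SAMPLING WITH NOISY DENSITIES

Claude

*Autonomous unpublished manuscript*

We determine how many calls to a nonnegative unbiased density estimator are needed to sample from a distribution. Suppose that the ideal Metropolis–Hastings chain has spectral gap $\lambda$, that the initial law has density at most $M$ with respect to the target, and that the relative noise has $p$th moment at most $V^{p-1}$. The pseudo-marginal algorithm with a lazy proposal then reaches total variation accuracy $\epsilon$ after a number of calls of order $V\{\lambda^{-1}\log(M/\epsilon)+\epsilon^{-1/(p-1)}\}$. In the worst case no algorithm, exact or approximate, Markovian or not, improves on this order. The upper bound extends to arbitrary spectral profiles and to all uniformly integrable noise. For log-concave targets it gives the pseudo-marginal random walk a cost nearly linear in the dimension. Monte Carlo within Metropolis is shown to be suboptimal for every tuning.

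**1. Introduction.** Suppose that we wish to sample from a probability distribution $\pi$ on a space $\Theta$, and that its density cannot be evaluated. We have instead a routine which, called at $\theta$, returns a constant multiple of $\pi(\theta)W$. Here $W\ge0$ is a fresh random *weight* with mean one, whose law is unknown and may depend on $\theta$. Importance sampling over latent variables and particle filtering [2] both provide such routines.

With exact density values one could run a Metropolis–Hastings chain $P$, the *marginal* algorithm. There are two standard ways to use estimates in their place. Monte Carlo within Metropolis (MCWM) estimates both densities in the acceptance ratio anew at each iteration, and is biased. The *pseudo-marginal* algorithm of Beaumont [8] and Andrieu and Roberts [5] keeps the estimate at the current point until a move is accepted, and is exact. Its weakness is that one large estimate can hold the chain in place for a long time.

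Two questions go back to [5]. How much of the efficiency of $P$ does the exact algorithm retain? And could some other use of the estimates, perhaps a biased one, do better?

Most existing theory concerns the first question. It was shown in [5] that the two chains behave alike over a fixed horizon once the estimates are accurate enough, and that unbounded weights rule out geometric ergodicity. Andrieu and Vihola [6] proved that bounded weights preserve a spectral gap, and obtained polynomial rates in several unbounded cases. Asymptotic variances and tuning are studied in [11, 13, 17, 18, 19], and the stability of MCWM in [16].

The closest general result is due to Andrieu, Lee, Power and Wang [3]. If $P$ has spectral gap $\lambda$ and $\mathbb E W^p\le V^{p-1}$, even just on average under $\pi$, their method bounds correlations at lag $n$ by a multiple of $\lambda^{-p}(V/n)^{p-1}$. For an initial law $\mu\le M\pi$, the resulting total variation bound carries a further factor $M$. In practice $M$ is exponential in the dimension. One can avoid this factor by making the estimates so accurate that the two chains can be coupled, but the cost is then a higher power of the mixing time. On the second question, we know of no earlier lower bound that applies to all algorithms and involves the mixing of $P$.

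We answer both questions for noise whose tails are controlled uniformly in $\theta$. Table 1 summarizes the answer. A *lazy* proposal is one that proposes the current point, with a new estimate, half of the time.

TABLE 1. *Worst-case number of calls for accuracy $\epsilon$, with constants depending only on $p$*

| Method | Number of calls |
|---|---|
| Marginal algorithm (lazy, exact density) | $O(\lambda^{-1}\log(M/\epsilon))$ |
| Pseudo-marginal, as deduced from [3] | $O(V\lambda^{-1}\{M/(\lambda\epsilon)\}^{1/(p-1)})$ |
| MCWM, any tuning (Proposition 11) | $\Omega(V\lambda^{-1}\log(M/\epsilon)\cdot\epsilon^{-1/(p-1)})$ |
| Pseudo-marginal, lazy proposal (Theorem 7) | $O(V\{\lambda^{-1}\log(M/\epsilon)+\epsilon^{-1/(p-1)}\})$ |
| Any algorithm (Theorem 10) | $\Omega(V\{\lambda^{-1}\log(M/\epsilon)+\epsilon^{-1/(p-1)}\})$ |

Thus noise multiplies the mixing bound of the marginal chain by $V$, and sticking adds a term that involves neither $\lambda$ nor $M$. No algorithm avoids either cost. The pseudo-marginal chain attains the optimum without being told $p$ or $V$, so its exactness costs only a constant factor.

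The proofs use several known tools. The comparison of Dirichlet forms starts from an inequality used in [3, 6], and the spectral profile argument is that of [14]. We pass from hitting times to fixed times by a maximal inequality, as do Basu, Hermon and Peres [7]. The lower bounds use a hidden path, as in [1], and a rare large value, as in [15] and, for stochastic gradients, [9]. The new step is to measure progress only while the weight is moderate, and then to apply the resulting estimate repeatedly to the remaining error. This separates the slow mixing of $P$ from the tails of the noise.

Section 2 fixes the setting and Section 3 treats the chain in equilibrium. Our main results are Theorem 7 in Section 4, which bounds the error from a cold start, and Theorem 10 in Section 5, which proves optimality. Section 6 shows that two familiar schemes are not optimal, and Section 7 gives examples.

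**2. Set up and notation.** We write $\|\eta-\eta'\|_{\rm TV}=\sup_A|\eta(A)-\eta'(A)|$. A set inside an operator product stands for multiplication by its indicator, which we denote $1_A$.

2.1. *The marginal chain.* Let $\pi$ have density $\pi(\theta)$ with respect to a reference measure, and let $q$ be a proposal kernel. The Hastings ratio $r(\theta,\vartheta)$, defined as in [21], is $\pi(\vartheta)/\pi(\theta)$ times a known factor. The measure
$$\Gamma(d\theta,d\vartheta):=\pi(d\theta)q(\theta,d\vartheta)\{1\wedge r(\theta,\vartheta)\}$$
is symmetric. Its marginal is $\alpha(\theta)\pi(d\theta)$, where $\alpha(\theta)$ is the acceptance probability of $P$ at $\theta$. The Dirichlet form of $P$ is
$$\mathcal E(f):=\tfrac12\int\{f(\theta)-f(\vartheta)\}^2\,\Gamma(d\theta,d\vartheta).$$
We describe the mixing of $P$ through its spectral profile [14].

(A1) There are $0<\lambda_1\le\lambda_2\le\dots\le1$ such that $\mathcal E(f)\ge\lambda_j\pi(f^2)$ whenever $f\in L^2(\pi)$, $f\ge0$ and $\pi(f>0)\le2^{-j}$.

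(A2) The initial law satisfies $\mu\le M\pi$ for some $M\ge2$.

Define
$$t(M):=\sum_{j=1}^{\lceil\log_2M\rceil}\lambda_j^{-1}.$$
The standard bound on the mixing time of the lazy marginal chain is of order $t(M)+\lambda_1^{-1}\log(1/\epsilon)$. A spectral gap $\lambda$ gives (A1) with $\lambda_j=\lambda/2$, and then $t(M)$ has order $\lambda^{-1}\log M$.

We use two consequences of (A1). Applying it to the positive and negative parts of $f$ minus a median gives
$$\lambda_1\operatorname{var}_\pi(f)\le\mathcal E(f).\tag{2.1}$$
For $f\ge0$, applying it to $(f-b)_+$ with $b=2^j\pi(f)$, and using $f^2\le(f-b)_+^2+2bf$, gives
$$\pi(f^2)\le\lambda_j^{-1}\mathcal E(f)+2^{j+1}\pi(f)^2.\tag{2.2}$$

2.2. *The pseudo-marginal chain.* Let $Q_\theta$ be the law of the weight at $\theta$, with $Q_\theta=\delta_1$ where $\pi(\theta)=0$. Put
$$\tilde\pi_\theta(dw):=wQ_\theta(dw),\qquad\tilde\pi(d\theta,dw):=\pi(d\theta)\tilde\pi_\theta(dw).$$
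From $z=(\theta,w)$ with $w>0$, the kernel $\tilde P$ proposes $\vartheta\sim q(\theta,\cdot)$ and $u\sim Q_\vartheta$. It accepts $z'=(\vartheta,u)$ with probability $1\wedge\{r(\theta,\vartheta)u/w\}$. This takes one call, and $\tilde P$ is reversible with respect to $\tilde\pi$. We denote the chain by $Z_k=(\theta_k,w_k)$ and its Dirichlet form by $\tilde{\mathcal E}$. Inner products and the norm $\|\cd\|$ are those of $L^2(\tilde\pi)$.

Since $w\wedge(ru)\ge(1\wedge r)\,wu/(w\vee u)$, we have
$$\tilde\pi(dz)\tilde P(z,dz')\ge\frac{\Gamma(d\theta,d\vartheta)\,\tilde\pi_\theta(dw)\,\tilde\pi_\vartheta(du)}{w\vee u}.\tag{2.3}$$

(A3) For some $a\in(0,1]$, $\alpha(\theta)\ge a$ whenever $\pi(\theta)>0$. Moreover $\langle g,\tilde Pg\rangle\ge-\frac12\|g\|^2$ for all $g\in L^2(\tilde\pi)$.

This assumption can always be arranged.

EXAMPLE 1 (Lazy proposal). Replace $q(\theta,\cdot)$ by $\frac12\{q(\theta,\cdot)+\delta_\theta\}$. This halves each $\lambda_j$ and gives $a=1/2$. The new pseudo-marginal kernel is the average of the old one and of the kernel $R$ that always proposes $\vartheta=\theta$. Dropping the nonnegative contribution of rejections, and writing $w\wedge u=\int_0^\infty1\{w>s\}1\{u>s\}\,ds$, we get
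$$\langle g,Rg\rangle\ge\int\pi(d\theta)\int_0^\infty\Big(\int_{w>s}g(\theta,w)Q_\theta(dw)\Big)^2ds\ge0.$$
Hence (A3) holds.

EXAMPLE 2 (Gaussian random walk). Apply the same identity to $\{\pi(\theta)w\}\wedge\{\pi(\vartheta)u\}$. Since the Gaussian kernel is positive definite, $\langle g,\tilde Pg\rangle\ge0$. No laziness is then needed, provided that $\alpha$ is bounded below.

The noise enters through the tail function
$$T(L):=\sup_\theta\int_{w>L}w\,Q_\theta(dw).$$
We shall often use the bound $Q_\theta(w>L)\le T(L)/L$.

(A4) $T(L)\to0$ as $L\to\infty$.

Fix $K\ge1$ with $T(K)\le a/64$, and let $G:=\{(\theta,w):w\le K\}$. The sharpest results hold under a moment condition.

(A5) For some $p>1$ and $V\ge1$, $\sup_\theta\int w^pQ_\theta(dw)\le V^{p-1}$.

Under (A5) we have $T(L)\le(V/L)^{p-1}$, and we take $K=(64/a)^{1/(p-1)}V$. For $p=2$, $V$ is one plus a bound on the relative variance. Positive constants $C,c$ depend only on $a$, and $C_p,c_p$ only on $a$ and $p$. They may change from line to line.

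The algorithm that we analyze makes $2n$ calls.

1. Draw $\theta_0\sim\mu$. Starting from the estimate zero, perform $n$ iterations of $R$ at $\theta_0$.
2. Perform $n$ iterations of $\tilde P$, and return the final value of $\theta$.

A zero estimate is always rejected, and a positive one always replaces a zero.

2.3. *General algorithms.* For the lower bounds, an algorithm is any randomized procedure that knows $\Theta$, $q$ and $\mu$. It calls the estimator at adaptively chosen points of $\Theta$ and then returns a point. Its memory and computation are unrestricted, and it may call points that $q$ would never propose. It does not know $\pi$, the laws $Q_\theta$ or the normalizing constant. Its *error* is the total variation distance between the law of its output and $\pi$.

**3. A convergence result in equilibrium.** In this section and the next we assume (A1)–(A4). Let $\nu_\theta$ be $\tilde\pi_\theta$ conditioned on $w\le K$, and let $\nu(d\theta,dw):=\pi(d\theta)\nu_\theta(dw)$. Then
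$$1_G\tilde\pi\le\nu\le\sqrt2\,1_G\tilde\pi.\tag{3.1}$$
For $g\in L^2(\tilde\pi)$ put $\bar g(\theta):=\int g(\theta,w)\nu_\theta(dw)$, and let
$$\tilde{\mathcal E}_G(g):=\tfrac12\int_{G\times G}\{g(z)-g(z')\}^2\,\tilde\pi(dz)\tilde P(z,dz')\le\tilde{\mathcal E}(g).$$

LEMMA 1. *For $g\in L^2(\tilde\pi)$ and $L\ge K$,*
$$\mathcal E(\bar g)+a\,\nu\big((g-\bar g)^2\big)\le2K\tilde{\mathcal E}_G(g),\tag{3.2}$$
$$a\,\tilde\pi\big((g-\bar g)^21\{w\le L\}\big)\le16L\,\tilde{\mathcal E}(g).\tag{3.3}$$

PROOF. By (2.3) and (3.1),
$$2K\tilde{\mathcal E}_G(g)\ge\tfrac12\int\{g(\theta,w)-g(\vartheta,u)\}^2\,\Gamma(d\theta,d\vartheta)\nu_\theta(dw)\nu_\vartheta(du).$$
The right side equals $\mathcal E(\bar g)+\int\alpha(\theta)\operatorname{var}_{\nu_\theta}(g)\,\pi(d\theta)$, which proves (3.2).

Since $\alpha\ge a$, the left side of (3.3) is at most
$$2\int_{w\le L}\{g(\theta,w)-\bar g(\vartheta)\}^2\,\Gamma(d\theta,d\vartheta)\tilde\pi_\theta(dw)+4\mathcal E(\bar g).$$
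By Jensen's inequality, $\nu_\vartheta\le2\tilde\pi_\vartheta$ and (2.3), the first term is at most $8L\tilde{\mathcal E}(g)$. By (3.2), so is the second. □

PROPOSITION 2. *Let $0\le f\le1$ and $f_0=f-\tilde\pi(f)$. For $m\ge1$ and $L\ge K$,*
$$\|\tilde P^mf_0\|\le\sqrt{2T(L)}+e^{-c\lambda_1m/K}+e^{-cm/L}.$$

PROOF. For $0\le g\le1$, (2.1) and Lemma 1 give
$$\operatorname{var}_{\tilde\pi}(g)\le2\operatorname{var}_\pi(\bar g)+2\tilde\pi\big((g-\bar g)^2\big)\le B\tilde{\mathcal E}(g)+2T(L),$$
where $B=4K/\lambda_1+32L/a$. By (A3), $I-\tilde P^2\ge\frac12(I-\tilde P)$ as operators. Hence $v_k:=\|\tilde P^kf_0\|^2$ satisfies
$$v_{k+1}\le v_k-\frac{v_k-2T(L)}{2B}.$$
It follows that $v_m\le2T(L)+e^{-m/(2B)}$. Now bound $B$ by twice the larger of its two terms. □

**4. Performance from a cold start.** We first control the time spent at large weights. If $w>K$, then the acceptance probability of $\tilde P$ at $(\theta,w)$ is at least
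$$\int q(\theta,d\vartheta)\{1\wedge r(\theta,\vartheta)\}\int_{u\le K}\frac uw\,Q_\vartheta(du)\ge\frac a{2w}.\tag{4.1}$$
This suggests the functions
$$\chi_j(\theta,w):=1\{w>K\}\Big(1-\frac a{2w}\Big)^j.$$
Let $\tau^+:=\inf\{k\ge1:Z_k\in G\}$ and $N_m:=\#\{0\le k<m:Z_k\in G\}$.

LEMMA 3. *The time $\tau^+$ is almost surely finite from every state, and $\mathbb E_z\tau^+\le2$ for $z\in G$. If $m$ is a multiple of $8$ and $L\ge K$, then for every $z$,*
$$\mathbb P_z(N_m<m/2)\le\chi_{m/8}(z)+\frac mLT(L)+e^{-am/(16L)}.$$

PROOF. Let $\phi(z)=(2w/a)1\{w>K\}$. After one step the weight is either unchanged or equal to the proposed weight. Hence (4.1) gives
$$\tilde P\phi\le\phi-1_{G^c}+2T(K)/a\le\phi-1_{G^c}+1/32.$$
The mean time to reach $G$ from $z\notin G$ is therefore at most $2\phi(z)$. For $z\in G$ this yields $\mathbb E_z\tau^+\le1+2\tilde P\phi(z)\le2$.

Let $U_k$ be the weight proposed at step $k$, let $I_k$ be the indicator of its acceptance, and let $H$ be the time of the first acceptance. Put
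$$\psi(w)=(4w/a)1\{K<w\le L\},\qquad Y_k=\psi(w_k)1\{k\ge H\}.$$
Then $Y_0=0$ and $Y_{k+1}-Y_k=I_{k+1}\{\psi(U_{k+1})-Y_k\}$.

Take $s=a/(4L)$, so that $s\psi\le1$. For $x,y\in[0,1]$,
$$e^{x-y}-1\le(e^x-1)-(1-e^{-y})\le2x-y/2.$$
Given the past $\mathcal F_k$, the mean of $\psi(U_{k+1})$ is at most $4T(K)/a\le1/16$. By (4.1), the mean of $I_{k+1}Y_k/2$ is at least $1\{Y_k>0\}$. Therefore
$$\mathbb E\big[e^{s(Y_{k+1}-Y_k)}\mid\mathcal F_k\big]\le\exp\big(s/8-s1\{Y_k>0\}\big).$$
Since $Y_m\ge0$, the count $D=\#\{k<m:Y_k>0\}$ satisfies $\mathbb Ee^{sD}\le e^{sm/8}$. Thus $\mathbb P(D>3m/8)\le e^{-sm/4}$.

The probability that one of $U_1,\dots,U_m$ exceeds $L$ is at most $mT(L)/L$. The probability that $w_0>K$ and $H>m/8$ is at most $\chi_{m/8}(z)$. Outside these three events, the chain spends at most $m/8+3m/8$ of its first $m$ steps in $G^c$. □

Next we show that the chain, observed only in $G$, finds any large set at the speed of the marginal chain slowed by a factor of order $K$.

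LEMMA 4. *Let $\eta\le M\tilde\pi$ be a measure of mass at most one, and let $\tilde\pi(A)\ge3/4$. For integers $k\ge14Kt(M)/a$,*
$$\mathbb P_\eta(\text{the first }k+1\text{ visits to }G\text{ all lie outside }A)\le6e^{-a\lambda_1k/(32K)}.$$

PROOF. The successive visits to $G$ form a Markov chain with kernel
$$S=\sum_{i\ge0}1_G\tilde P(1_{G^c}\tilde P)^i1_G.$$
Each term is self-adjoint, so $S$ is reversible with respect to $1_G\tilde\pi$. Its Dirichlet form dominates $\tilde{\mathcal E}_G$, because of the term $i=0$.

For $i\ge1$ the $i$th term is $J^*E^{i-1}J$, where $J=1_{G^c}\tilde P1_G$ and $E=1_{G^c}\tilde P1_{G^c}$. The operator $E$ is a self-adjoint contraction, and $1+x+\dots+x^l\ge0$ on $[-1,1]$. So the terms with $i\ge1$ sum to a nonnegative operator, and (A3) gives $S\ge-\frac12I$. Let $F=1_{G\setminus A}S1_{G\setminus A}$. For $h$ supported on $G\setminus A$ we obtain
$$\|h\|^2-\|Fh\|^2\ge\tfrac12\langle h,(I-F)h\rangle\ge\tfrac12\tilde{\mathcal E}_G(h).\tag{4.2}$$

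By reversibility, the probability under $\mathbb P_{\tilde\pi}$ that the first visit to $G$ lies in $B\subset G$ equals
$$\sum_{i\ge0}\int_B\mathbb P_z(\tau^+>i)\,\tilde\pi(dz)=\int_B\mathbb E_z\tau^+\,\tilde\pi(dz)\le2\tilde\pi(B).$$
Under $\mathbb P_\eta$ the first visit therefore has a density bounded by $2M$. Let $h_0$ be this density restricted to $G\setminus A$, and let $h_i=F^ih_0$. The probability in the statement is $\tilde\pi(h_k)\le\|h_k\|$. Also $\tilde\pi(h_i)\le1$, $\|h_0\|^2\le2M$, and $\|h_i\|$ is nonincreasing.

Let $h=h_i$. By (3.1), $\pi(\bar h)=\nu(h)\le2$. Combining (2.2) and (3.2),
$$\|h\|^2\le\nu(h^2)=\pi(\bar h^2)+\nu\big((h-\bar h)^2\big)\le\frac{2K}{a\lambda_j}\tilde{\mathcal E}_G(h)+2^{j+3}.$$
Together with (4.2), this shows that whenever $\|h_i\|^2\ge2^{j+4}$,
$$\|h_{i+1}\|^2\le\Big(1-\frac{a\lambda_j}{8K}\Big)\|h_i\|^2.\tag{4.3}$$
The squared norm thus falls from $2^{j+5}$ to $2^{j+4}$ within $7K/(a\lambda_j)$ steps. Summing over $j\le\lceil\log_2M\rceil$, it is at most $32$ after $7Kt(M)/a\le k/2$ steps.

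Finally, $h$ vanishes on $A$ and $\nu(A^c)\le1/2$, so $\nu(h)^2\le\nu(h^2)/2$. By (2.1) and (3.2),
$$\|h\|^2\le2\operatorname{var}_\nu(h)\le\frac{4K}{a\lambda_1}\tilde{\mathcal E}_G(h).$$
Hence (4.3) holds with $j=1$ at every step. We apply it to the remaining steps, of which there are at least $k/2$. □

We need Starr's maximal inequality [20]: for a Markov kernel $\tilde P$ that is reversible with respect to $\tilde\pi$, $\|\sup_{k\ge0}|\tilde P^{2k}g|\,\|\le2\|g\|$. Applied to $g$ and to $\tilde Pg$, it gives
$$\Big\|\sup_{k\ge0}|\tilde P^kg|\Big\|^2\le8\|g\|^2.\tag{4.4}$$

Let $\tilde\mu(d\theta,dw):=\mu(d\theta)\tilde\pi_\theta(dw)$ and $e(s):=\|\tilde\mu\tilde P^s-\tilde\pi\|_{\rm TV}$. The function $e$ is nonincreasing and at most one. The following recursion is the central estimate.

PROPOSITION 5. *Let $m\ge CKt(M)$ be a multiple of $8$. For $s\ge0$ and $L\ge K$,*
$$e(s+2m)\le C\rho\,e(s)+(\tilde\mu\tilde P^s+\tilde\pi)(\chi_{m/8})+Ce^{-c\lambda_1m/K},$$
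*where*
$$\rho:=\sqrt{T(L)}+\frac mLT(L)+e^{-cm/L}.$$

PROOF. Put $\sigma=\tilde\mu\tilde P^s-\tilde\pi$. The measure $|\sigma|$ has mass $2e(s)$ and satisfies both $|\sigma|\le M\tilde\pi$ and $|\sigma|\le\tilde\mu\tilde P^s+\tilde\pi$.

Fix a measurable set $B$ and let $f_0=1_B-\tilde\pi(B)$. Define
$$\beta:=6\|\tilde P^mf_0\|,\qquad A:=\Big\{z:\sup_{k\ge m}|\tilde P^kf_0(z)|\le\beta\Big\}.$$
By (4.4) and Markov's inequality, $\tilde\pi(A)\ge3/4$. The strong Markov property at the hitting time $\tau_A$ gives
$$|\tilde P^{2m}f_0(z)|\le\beta+\mathbb P_z(\tau_A>m).$$
If $\tau_A>m$, then either $N_m<m/2$, or the first $m/2$ visits to $G$ avoid $A$.

We integrate against $|\sigma|$. Lemma 3 handles the first case, and Lemma 4 with $\eta=|\sigma|/2$ handles the second. This gives
$$|\sigma(\tilde P^{2m}f_0)|\le2e(s)\Big\{\beta+\frac mLT(L)+e^{-cm/L}\Big\}+|\sigma|(\chi_{m/8})+Ce^{-c\lambda_1m/K}.$$
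The left side is $|\tilde\mu\tilde P^{s+2m}(B)-\tilde\pi(B)|$. Bound $\beta$ by Proposition 2 and take the supremum over $B$. □

The initial phase of the algorithm is handled by the monotone coupling of independence samplers [10].

LEMMA 6. *After $n$ iterations of $R$ from the estimate zero, the law of the state is within $T(L)+e^{-n/(2L)}$ of $\tilde\mu$ in total variation, for every $L\ge K$. Under (A5) it is within $C_p(V/n)^{p-1}$.*

PROOF. Fix $\theta_0$, and run a second chain from $w'\sim\tilde\pi_{\theta_0}$ with the same proposals and uniform variables. This chain is stationary. The first chain never exceeds it. Indeed, whenever the upper chain accepts, so does the lower; and if only the lower accepts, the proposal is smaller than the upper weight.

The chains therefore meet by the first acceptance of the upper one. As in (4.1), this has probability at least $1/\{2(w'\vee K)\}$ at each step. The distance is thus at most $\mathbb E\exp[-n/\{2(w'\vee K)\}]$, and the first bound follows. For the second, use $e^{-x}\le C_px^{1-p}$ and $\mathbb E(w')^{p-1}\le V^{p-1}$. □

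We can now state the upper bound. Let $\Delta(n)$ be the error of the algorithm of Section 2.2.

THEOREM 7. *Assume (A1)–(A4). Then:*

1. *for all $n\ge CKt(M)$ and $L\ge K$,*
$$\Delta(n)\le C\big\{e^{-c\lambda_1n/K}+e^{-cn/L}+(1+n/L)T(L)\big\};$$
2. *if (A5) holds, then for all $n\ge C_pVt(M)$,*
$$\Delta(n)\le C_p\big\{e^{-c_p\lambda_1n/V}+(V/n)^{p-1}\big\}.$$

REMARK 1. The noise bounds need only hold on a set $\Theta_0$ that the chain is unlikely to leave. Replace $Q_\theta$ by $\delta_1$ outside $\Theta_0$. The original and modified algorithms agree until a call falls outside $\Theta_0$. Since $\tilde\mu\tilde P^s\le M\tilde\pi$, the theorem remains true after adding $\mu(\Theta_0^c)+nM\,\pi q(\Theta_0^c)$ to its bounds.

PROOF OF THEOREM 7. By Lemma 6 it suffices to bound $e(n)$. Let $m=8\lfloor n/64\rfloor$, so that $m$ is of order $n$ and $e(n)\le e(8m)$.

For the first claim, let $\varepsilon$ denote the expression in braces, with $c$ small enough. We have $\chi_{m/8}\le e^{-am/(16L)}+1\{w>L\}$. A weight above $L$ at time $s$ was either present initially or proposed since, so
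$$\tilde\mu\tilde P^s(w>L)\le(1+s/L)T(L).$$
For $s\in\{0,2m\}$, Proposition 5 therefore gives $e(s+2m)\le C\sqrt{T(L)}\,e(s)+C\varepsilon$. Two applications yield $e(4m)\le C\{T(L)+\varepsilon\}\le C\varepsilon$.

For the second claim we bound the term in $\chi$ more carefully. For $j\ge1$, (A5) gives
$$\sup_\vartheta Q_\vartheta(\chi_j)\le V^{p-1}\sup_{u>0}u^{-p}e^{-aj/(2u)}\le C_pV^{p-1}j^{-p}.$$
In the same way, $\tilde\pi_\theta(\chi_j)\le C_p(V/j)^{p-1}$ for every $\theta$. Separating rejection from acceptance and using (4.1),
$$\tilde P\chi_j\le\chi_{j+1}+C_pV^{p-1}j^{-p}.$$
Iterating, and summing the convergent series, gives $\tilde P^s\chi_j\le\chi_j+C_p(V/j)^{p-1}$ for all $s$. Consequently
$$\sup_s\,(\tilde\mu\tilde P^s+\tilde\pi)(\chi_{m/8})\le C_p(V/m)^{p-1}.$$

Now choose $L=K(m/K)^{(p+1)/(2p)}$. Using $T(L)\le(K/L)^{p-1}$, we find
$$\sqrt{T(L)}\le(K/m)^{(p-1)/4},\qquad\frac mLT(L)\le(K/m)^{(p-1)/2},\qquad\frac mL=(m/K)^{(p-1)/(2p)}.$$
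Thus $\rho\le C_p(V/m)^{(p-1)/4}$, and Proposition 5 becomes
$$e(s+2m)\le C_p(V/m)^{(p-1)/4}e(s)+C_p\big\{(V/m)^{p-1}+e^{-c_p\lambda_1m/V}\big\}.$$
Four applications bound $e(8m)$ as required. □

**5. Optimality among all algorithms.** We give one lower bound for each source of difficulty. The first shows that no method escapes the tail of the weights, whatever the target.

LEMMA 8. *Let $\pi(B)=1/2$, let $Q_\theta=Q$ for $\theta\in B$, and suppose that $\delta:=\int_{w>L}wQ(dw)<1$. Form a second instance by returning zero whenever a call in $B$ has weight above $L$. Suppose that an algorithm makes on average at most $\bar n$ calls in $B$ on the first instance. Then its error on one of the two instances is at least*
$$\frac\delta2\Big(\frac14-\frac{\bar n}L\Big).$$

PROOF. The second target is $\pi'\propto(1-\delta1_B)\pi$, so
$$\pi(B)-\pi'(B)=\frac{\delta}{2(2-\delta)}\ge\frac\delta4.$$
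The two runs can be coupled to agree until a call in $B$ has weight above $L$. This happens with probability at most $\bar nQ(w>L)\le\bar n\delta/L$. The triangle inequality completes the proof. □

The second bound concerns exploration. Given integers $D_1,\dots,D_\ell$, let $\Theta$ be the tree of words $(b_1,\dots,b_i)$ with $0\le i\le\ell$ and $1\le b_j\le D_j$. The proposal crosses each edge between depths $i-1$ and $i$ with probability $1/(2D_i)$, in either direction, and otherwise stays in place. The initial state is the root.

For a leaf $\xi$, the target $\pi_\xi$ is supported on the prefixes of $\xi$, with masses that depend only on the depth. A call at $\theta$ returns $V\pi_\xi(\theta)$ if an independent coin with success probability $1/V$ succeeds, and zero otherwise. These weights satisfy (A5) for every $p$.

LEMMA 9. *Let $\xi$ be a uniformly random leaf. Any algorithm with at most $n$ calls returns $\xi$ with probability at most*
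$$\mathbb P(X_1+\dots+X_\ell\le m),$$
*where $X_i$ is uniform on $\{0,\dots,D_i-1\}$, $m$ is binomial with parameters $(n,1/V)$, and these variables are independent.*

PROOF. We may assume that exactly $n$ calls are made. Condition on the internal randomness of the algorithm and on the $n$ coins, of which $m$ succeed. A *test* is a call whose coin succeeds, and we count the output as a last test. Say that $\xi$ is *found* if the run on $\pi_\xi$ returns $\xi$.

For a found leaf $\xi$, consider the tests that precede the first one beginning with $(\xi_1,\dots,\xi_i)$. Let $x_i(\xi)$ be the number of letters $b\ne\xi_i$ such that one of these tests begins with $(\xi_1,\dots,\xi_{i-1},b)$. Then $x_i(\xi)<D_i$. Each test contributes to at most one index and the last contributes to none, so $\sum_ix_i(\xi)\le m$.

Suppose that two found leaves $\xi$ and $\xi'$ first differ at position $i$. Their runs coincide up to the choice of the first test that begins with $(\xi_1,\dots,\xi_i)$ or with $(\xi'_1,\dots,\xi'_i)$. Say that it begins with the former. Then $x_i(\xi')$ counts every letter counted by $x_i(\xi)$, and also $\xi_i$.

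The map $\xi\mapsto(x_i(\xi))_i$ is therefore injective on found leaves. Divide by $D_1\cdots D_\ell$ and average over the conditioning. □

Fix $p$, $V$, $M$, $(\lambda_j)$ and $\epsilon$. Let $n^*$ be the least $n$ with the following property: for each $(\Theta,q,\mu)$, some algorithm with at most $n$ calls has error at most $\epsilon$ on all instances satisfying (A1), (A2) and (A5).

THEOREM 10. *Let $p>1$, $V\ge2$, $M\ge4$, $\epsilon\le1/40$ and $\sup_j\lambda_j\le1/160$. Put $J=\lceil\log_2(1/\epsilon)\rceil$. With constants depending only on $p$,*
$$c_pV\Big\{t(M)+\frac J{\lambda_J}+\epsilon^{-1/(p-1)}\Big\}\le n^*\le C_pV\Big\{t(M)+\frac J{\lambda_1}+\epsilon^{-1/(p-1)}\Big\}.$$
*The pseudo-marginal algorithm with a lazy proposal attains the upper bound. In particular, if $\lambda_j=\lambda$ for all $j$, then*
$$n^*\asymp V\Big\{\frac1\lambda\log\frac M\epsilon+\epsilon^{-1/(p-1)}\Big\}.$$

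REMARK 2. For a general profile the two bounds have the same order at any fixed accuracy, since $t(M)\ge1/\lambda_1$. Their ratio is never more than $C_p\log(1/\epsilon)$.

PROOF OF THEOREM 10. The upper bound follows from Theorem 7 and Example 1. We prove the three terms of the lower bound separately.

For the first two we use the tree. Number the vertices of the hidden path $k=0,\dots,\ell$, starting from either the leaf or the root. Give vertex $k\ge1$ the mass $\pi_k=\frac65\,4^{-k}$. Give vertex $0$ the remaining mass, which exceeds $3/5$. Let $D(k)$ be the branching number of the edge between $k-1$ and $k$.

We claim that (A1) holds if
$$D(k)\le1/(8\lambda_{2k-1})\qquad\text{for all }k.\tag{5.1}$$
Let $f\ge0$ have $\pi_\xi(f>0)\le2^{-j}$, and put $d_k=f(k)-f(k-1)$. Then $f(0)=0$. Moreover $d_k=0$ unless $\pi_k\le2^{-j}$, which forces $j\le2k-1$. Hence
$$\mathcal E(f)=\sum_k\frac{\pi_kd_k^2}{2D(k)}\ge4\lambda_j\sum_k\pi_kd_k^2.$$
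Young's convolution inequality, applied to $2^{-k}f(k)=\sum_{i\le k}2^{-(k-i)}2^{-i}d_i$, gives $\sum_k\pi_kf(k)^2\le4\sum_k\pi_kd_k^2$. This proves the claim.

*The term $t(M)$.* Let vertex $0$ be the leaf, and take $\ell=\lfloor\log_4M\rfloor$. The root has mass at least $1/M$, so (A2) holds. Take $D(k)=\lfloor1/(8\lambda_{2k-1})\rfloor$. Since $(\lambda_j)$ is monotone and $\lceil\log_2M\rceil\le4\ell$,
$$\Sigma:=\sum_k\{D(k)-1\}\ge\frac1{16}\sum_{k\le\ell}\lambda_{2k-1}^{-1}\ge\frac{t(M)}{64}.$$
The sum $\sum_iX_i$ is symmetric about $\Sigma/2$. By Lemma 9 and Markov's inequality, some leaf $\xi$ is returned under $\pi_\xi$ with probability at most $1/2+2n/(V\Sigma)$. If $n\le V\Sigma/40$, the error is at least $3/5-11/20>\epsilon$.

*The term $J/\lambda_J$.* Let vertex $0$ be the root, so that (A2) holds. Take $\ell=\lfloor\log_4(1/(2\epsilon))\rfloor$, and let every branching number equal $D=\lfloor1/(8\lambda_J)\rfloor\ge20$. Then (5.1) holds, because $2\ell-1\le J$.

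With $s=20/D\le1$,
$$\mathbb Ee^{-sX_i}\le\frac1{D(1-e^{-s})}\le\frac1{10},\qquad\mathbb Ee^{sm}\le e^{2sn/V}.$$
If $n\le VD\ell/200$, Lemma 9 and Chernoff's bound show that some leaf is returned with probability at most $e^{\ell/5}10^{-\ell}\le8^{-\ell}$. That leaf has mass $\frac65\,4^{-\ell}$, so the error is at least $0.7\cdot4^{-\ell}>\epsilon$.

These two arguments hold for every $V\ge1$.

*The term $\epsilon^{-1/(p-1)}$.* Put $\delta=20\epsilon\le1/2$, and define $L$ by
$$\delta(2L)^{p-1}=(1-2^{1-p})V^{p-1}.\tag{5.2}$$
If $L<1$, then $V\epsilon^{-1/(p-1)}\le C_p$ and the preceding bounds suffice. So assume that $L\ge1$.

Let $\Theta=\{0,1,\partial\}$, $\pi=(\frac12,\frac12,0)$ and $\mu=\delta_0$. From either of $0$ and $1$, propose the other with probability $\omega=1/2$, and propose $\partial$ otherwise. The weight at $0$ is one. The weight at $1$ equals $2L$ with probability $\zeta=\delta/(2L)$, and equals $b=(1-\delta)/(1-\zeta)\in[\frac12,1]$ otherwise.

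Apply Lemma 8 with $B=\{1\}$. Both instances satisfy (A2), and both satisfy (A1) whenever $\sup_j\lambda_j\le\omega$. Their $p$th moments are at most $1+\delta(2L)^{p-1}$ and $(1-\zeta)^{1-p}$, respectively. By (5.2) and $V\ge2$, both are at most $V^{p-1}$. An error of at most $\epsilon$ on both instances therefore requires
$$\bar n\ge L/8\ge c_pV\epsilon^{-1/(p-1)}.\tag{5.3}$$
□

**6. Epilogue: two schemes that are not optimal.** It was suggested in [5] that updating the auxiliary variables at fixed $\theta$ could remedy weaknesses of the pseudo-marginal chain. The lazy proposal is such an update, and the first part of the next result shows that it cannot be omitted in general. The second part settles the worst-case comparison with MCWM.

PROPOSITION 11. *Take the setting of Theorem 10 with $\lambda_j=\lambda$. Run one of the following algorithms for $k$ iterations, with each estimate an average of $N$ calls. Suppose that $(N,k)$ depends only on $(p,V,M,\lambda,\epsilon)$ and gives error at most $\epsilon$ throughout the class. Then:*

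1. *for the pseudo-marginal algorithm with the unmodified proposal $q$,*
$$Nk\ge c_pV\lambda^{-1}\epsilon^{-1/(p-1)};$$
2. *for MCWM,*
$$Nk\ge c_pV\epsilon^{-1/(p-1)}\lambda^{-1}\log(M/\epsilon).$$

PROOF. Let $L$ be as in (5.2). If $L<1$, both claims follow from Theorem 10. Assume that $L\ge1$.

For the first claim, use the three-point instances with $\omega=\lambda$. Calls at state $1$ occur only when it is proposed from state $0$. Hence $\bar n\le Nk\lambda$, and (5.3) applies.

For the second claim, use the three-point instances with $\omega=1/2$. Let $P'$ be the kernel on $\{0,1\}$ with $P'(0,1)=b/2$ and $P'(1,0)=1/2$. In either instance, an iteration of MCWM follows $P'$ unless one of at most $N$ calls at state $1$ takes its exceptional value. Each of the two MCWM kernels is thus within $N\zeta$ of $P'$ in total variation.

The kernel $P'$ contracts total variation by a factor of at most $1/4$. The two output laws therefore differ by at most $3N\zeta$, whatever the value of $k$. The targets differ by at least $\delta/4$, so $3N\zeta\ge\delta/4-2\epsilon$. This gives $N\ge c_pV\epsilon^{-1/(p-1)}$.

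The class also contains the tree instances with exact density values. There MCWM is the marginal chain, which needs one call per iteration. The first two lower bounds in Theorem 10, with $V=1$, give $k\ge c\lambda^{-1}\log(M/\epsilon)$. □

**7. Examples.**

7.1. *Averaged estimators.* Suppose that (A5) holds with $p=2$. An average of $N$ calls satisfies (A5) with constant $1+(V-1)/N$. By Theorem 7, accuracy $\epsilon$ is reached with
$$C(N+V)\{t(M)+\lambda_1^{-1}\log(1/\epsilon)+1/\epsilon\}$$
calls in all. Every $N\le V$ thus attains the upper bound of Theorem 10. When $N$ is of order $V$, the number of iterations is, up to a constant, the mixing bound of the marginal chain plus $1/\epsilon$. The same iteration count holds for particle marginal Metropolis–Hastings [2], provided that the number of particles keeps the relative variance bounded uniformly in $\theta$.

7.2. *Lognormal weights.* The tuning theory of [13, 19] assumes that $\log W\sim\mathcal N(-\sigma^2/2,\sigma^2)$ at every $\theta$. In this case
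$$T(L)=\exp\{-(1+o(1))(\log L)^2/(2\sigma^2)\}.$$
The first part of Theorem 7, with $L=n/(\log n)^3$, gives
$$\Delta(n)\le\exp\{-(1+o(1))(\log n)^2/(2\sigma^2)\}.$$
Now let $\pi$ be nonatomic, and apply Lemma 8 with $L=8n$. Every algorithm with $n$ calls has error at least $T(8n)/16$, either on this instance or on its truncated version. The rate, including the constant in the exponent, therefore cannot be improved simultaneously on both.

7.3. *Random walk Metropolis in high dimension.* Let $\pi\propto e^{-U}$ on $\mathbb R^d$, with $I\preceq\nabla^2U\preceq\kappa I$ and mode $\theta^*$. Take
$$q(\theta,\cdot)=\mathcal N\big(\theta,I/(\kappa d)\big),\qquad\mu=\mathcal N(\theta^*,I/\kappa).$$

COROLLARY 12. *Assume (A5). The algorithm of Section 2.2, with this proposal and no laziness, has error at most $\epsilon\le1/2$ as soon as*
$$n\ge C_pV\big\{\kappa d\log(2\kappa d/\epsilon)+\epsilon^{-1/(p-1)}\big\}.$$

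PROOF. It is shown in [4] that $\alpha\ge\frac12e^{-1/2}$, and that for $0<\pi(A)\le v\le1/2$,
$$\Gamma(A\times A^c)\ge c\min\big\{1,\sqrt{\log(1/v)/(\kappa d)}\big\}\,\pi(A),$$
where $c$ is universal. Example 2 then gives (A3). Cheeger's inequality for Dirichlet eigenvalues [4, 14] gives (A1) with $\lambda_j=c\min\{1,j/(\kappa d)\}$.

Assumption (A2) holds with $M=2\vee\kappa^{d/2}$. Hence
$$t(M)\le C\sum_{j\le\lceil\log_2M\rceil}(1+\kappa d/j)\le C\kappa d\log(2\kappa d),$$
and Theorem 7 applies. □

The diffusion limit of [19] predicts a cost linear in the dimension for a stationary chain whose noise does not depend on $\theta$. Corollary 12 gives this order up to a logarithm in every dimension, from a Gaussian start, with arbitrary dependence of the noise on $\theta$.

**8. Conclusion.** Over the class of problems defined by a spectral gap and a moment bound on the noise, the pseudo-marginal algorithm with a lazy proposal is optimal up to a constant. This holds jointly in the gap, the initial law, the noise level and the accuracy. The slow decay of the error caused by sticking reflects information that the calls do not supply, and giving up exactness does not remove it.

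The optimality is a worst-case statement. Additional structure, such as smoothness in $\theta$ or control of the random numbers inside the estimator, may allow faster methods. The upper bound requires noise that is controlled uniformly over the region visited. It also compares with the spectral profile bound for $P$, and not with its exact mixing time, which can be sensitive to bounded changes in transition rates [12]. For nonconstant profiles, a gap of at most a factor $\log(1/\epsilon)$ remains in Theorem 10.
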